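\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Ex}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Fol}{Fol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Constant Slope Models and Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the measure of maximal entropy of a transitive piecewise monotone map need not satisfy a large deviation principle, with any rate function. The example is topologically exact, has constant slope, and has the least possible number of laps, three. In contrast, the periodic points of every exact map satisfy the principle, and so do the preimages of almost every point. The measure of maximal entropy satisfies it whenever the break points of the constant slope model avoid a set of dimension zero.
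\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}\strut\\
A transitive piecewise monotone map with positive entropy, continuous or not, has a unique measure of maximal entropy \cite{H}. Does this measure always satisfy the level-2 large deviation principle? The answer is yes for maps with the specification property, and C.-E.~Pfister and W.~Sullivan proved it for all $\beta$-transformations \cite{PS}. The general problem was taken up by Y.~M.~Chung and K.~Yamamoto \cite{CY} and by M.~Shinoda and K.~Yamamoto \cite{SY}. They derived the principle from the density of periodic measures, and obtained it in this way for all transitive generalized $(\alpha,\beta)$-transformations. In the parallel theory of smooth maps with non-flat critical points, topological exactness alone gives the principle for Lebesgue measure \cite{CRT}. We show that for piecewise monotone maps the answer is no, even under exactness, and that the exceptions are rare.

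Our method comes from the work of M.~Malek and S.~Roth on constant slope models \cite{MR}. They observe that when the slope is $\lambda$, a flat spot of a semiconjugacy forces flat spots, smaller by the factor $\lambda^{-n}$, over its $n$th preimages. They then count loops of follower sets to show that these would have infinite total length. For an invertible map the same series converges. We can therefore insert such flat spots along backward orbits of an interval exchange, and the length of a flat spot becomes the probability of following the corresponding piece of orbit. This gives the counterexample. Counting loops gives the positive results.

\subsection*{Definitions}\strut\\
A map $T$ of an interval $I=[c_0,c_N]$ to itself is \emph{piecewise monotone} if there are \emph{break points} $c_1<\dots<c_{N-1}$ such that $T$ is continuous and strictly monotone on each \emph{lap} $Z_i=(c_{i-1},c_i)$. It is \emph{exact} if every nondegenerate interval has an image $T^n(U)$ which omits only finitely many points of $I$. We write $\Ex$ for the class of exact piecewise monotone maps. These maps are transitive and have positive topological entropy $h(T)$. We denote the measure of maximal entropy by $m$.

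A word $w=w_0\cdots w_{n-1}$ in the letters $1,\dots,N$ has a \emph{cylinder} and a \emph{follower set},
\[
Z(w)=\bigcap_{j<n}T^{-j}Z_{w_j},\qquad \Fol(w)=T^n(Z(w)).
\]
Both are open intervals, and $w$ is \emph{admissible} if they are nonempty. Let $\sigma$ be the shift on $\Omega=\{1,\dots,N\}^{\mathbb N}$, and let $\Sigma\subset\Omega$ consist of the sequences all of whose subwords are admissible. The \emph{kneading sequences} are the left and right limit itineraries of the break points.

Let $\M$ be the space of Borel probability measures on $\Omega$ with the weak$^*$ topology. If $\nu\in\M$ is invariant and carried by $\Sigma$, then $h(\nu)$ is its entropy. Otherwise we put $h(\nu)=-\infty$. The \emph{empirical measures} of $\xi\in\Omega$ are
\[
E_n(\xi)=\frac1n\sum_{j<n}\delta_{\sigma^j\xi}.
\]
All but countably many $x\in I$ have an itinerary in $\Sigma$, so we may also write $E_n(x)$.

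Probability measures $P_n$ on a compact metric space satisfy the \emph{large deviation principle} (LDP) if there is a lower semicontinuous \emph{rate function} $\R$, with values in $[0,\infty]$, such that
\[
\liminf_{n\to\infty}\frac1n\log P_n(O)\geq-\inf_O\R,\qquad
\limsup_{n\to\infty}\frac1n\log P_n(K)\leq-\inf_K\R
\]
for all open $O$ and closed $K$. We say that \emph{$T$ satisfies the LDP} if the laws of $E_n$ under $m$ do. By the contraction principle this implies the LDP for the measures $\bar E_n(x)=\frac1n\sum_{j<n}\delta_{T^jx}$ on $I$. That in turn implies the LDP for the averages $\frac1nS_n\varphi=\frac1n\sum_{j<n}\varphi\circ T^j$ of any continuous function $\varphi$.

\subsection*{Results}\strut\\
Our first theorem concerns orbits which are counted rather than weighted by $m$. It needs no hypothesis beyond exactness.

\begin{theorem}\label{th:count}
For every $T\in\Ex$, the laws of $E_n$ under the uniform distributions on
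\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the sets $T^{-n}(x)$, for $m$-almost every $x$, and
\item the sets $\{\xi\in\Sigma\mid\sigma^n\xi=\xi\}$
\end{enumerate}
satisfy the LDP, all with the same convex rate function. If $T$ has constant slope, the exceptional points in \textnormal{(a)} form a set of Hausdorff dimension zero.
\end{theorem}

The second theorem gives the LDP for typical maps with any number of laps.

\begin{theorem}\label{th:typical}
\textnormal{(a)} Let $T\in\Ex$. Suppose that no nonatomic ergodic measure of entropy zero is a limit point of the empirical measures of a kneading sequence. Then $T$ satisfies the LDP with rate function $h(T)-h(\nu)$.

\textnormal{(b)} Let $f_1,\dots,f_N$ be affine maps with slopes $\pm\lambda$, $\lambda>1$. There is a set $X\subset\mathbb R$ of Hausdorff dimension zero such that \textnormal{(a)} applies to every $T\in\Ex$ with branches $f_1,\dots,f_N$ and no break point in $X$.
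\end{theorem}

The main theorem answers the question with which we began.

\begin{theorem}\label{th:main}
There are a map $T\in\Ex$ with three laps, increasing with the same slope $\lambda>1$ on each of them, and a $C^\infty$ function $\varphi$ such that
\begin{align}
\limsup_{n\to\infty}\frac1n\log m\{S_n\varphi\geq0.9n\}&\geq-2\log\lambda,\label{eq:often}\\
\liminf_{n\to\infty}\frac1n\log m\{S_n\varphi>0.6n\}&=-\infty.\label{eq:never}
\end{align}
Hence none of $E_n$, $\bar E_n$, $\frac1nS_n\varphi$ satisfies the LDP under $m$, with any rate function. Moreover, every neighborhood of $m$ contains a measure $\nu$ such that
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}\frac1n\log m\{\bar E_n\in O\}\geq-2\log\lambda,\qquad
\liminf_{n\to\infty}\frac1n\log m\{\bar E_n\in O\}=-\infty
\end{equation}
for all sufficiently small neighborhoods $O$ of $\nu$.
\end{theorem}

The density of $m$ is bounded above and away from zero, so the theorem holds equally for Lebesgue measure. Estimates \eqref{eq:often} and \eqref{eq:never} also show that the free energy of a smooth observable need not exist.

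\begin{corollary}
For this map and $t>7\log\lambda$, the sequence $\frac1n\log\int e^{tS_n\varphi}\,dm$ does not converge. Its upper limit is at least $0.9t-2\log\lambda$ and its lower limit is at most $0.6t$.
\end{corollary}

\subsection*{Sharpness of the Results}\strut\\
Three laps are necessary in Theorem~\ref{th:main}. Exact maps with two laps satisfy the LDP, because their periodic measures are dense \cite{HR}; see \cite{CY} and Remark~\ref{rem:two}. Theorem~\ref{th:main} also shows that the set $X$ in Theorem~\ref{th:typical} cannot be dispensed with.

For a single observable of bounded variation with nonzero asymptotic variance, the spectral gap gives an LDP on some interval around the mean \cite{HH}. So for a smooth observable the failure has to occur away from the mean. By \eqref{eq:local}, there is no such local principle at level 2.

A lack of periodic approximations would not by itself refute the LDP, which might still hold with a different rate function. Indeed, Theorem~\ref{th:count} applies to the map of Theorem~\ref{th:main}. To exclude every rate function we need probabilities which oscillate between time scales. Such oscillation is known for Markov chains with infinitely many states \cite{BJV,BD}. Here it is produced by three affine branches.

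\subsection*{Outline of the Paper}\strut\\
Section~\ref{sec:loops} counts loops with prescribed statistics and compares their growth rate with entropy.

Section~\ref{sec:positive} deduces Theorems~\ref{th:count} and~\ref{th:typical}.

Section~\ref{sec:orbits} describes two backward orbits of an interval exchange, and Section~\ref{sec:flat} inserts flat spots along them.

Section~\ref{sec:norate} proves Theorem~\ref{th:main}, and Section~\ref{sec:open} poses two questions.

\section{Counting Loops}\label{sec:loops}

\subsection*{The constant slope model}\strut\\
Each $T\in\Ex$ is conjugate to a map of constant slope $\lambda>1$ \cite{P,AM}, and such a map has entropy $\log\lambda$ \cite{MZ}. From now on $T$ has constant slope.

By \cite{LY} there is an invariant probability density of bounded variation. It is bounded above, and it is at least some $c>0$ on some interval $U$. By invariance it is at least $c\lambda^{-n}$ on $T^n(U)$, so exactness bounds it away from zero. Cylinders of length $n$ have mass $O(\lambda^{-n})$, so the corresponding measure has entropy at least $\log\lambda$ and equals $m$. Thus there is $C$ with
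\begin{equation}\label{eq:mass}
C^{-1}\lambda^{-|w|}\,|\Fol(w)|\leq m(Z(w))\leq C\lambda^{-|w|}\,|\Fol(w)|.
\end{equation}

Let $\delta_r$ be the least length of a nonempty cylinder $Z(w)$ with $|w|=r$. We will use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An interval shorter than $\delta_r$ meets at most two cylinders $Z(w)$ with $|w|=r$.
\item\label{F2} The admissible words of length $n$ have at most $(2Nn)^2$ distinct follower sets.
\item\label{F3} If $w^\infty\in\Sigma$, then $\Fol(w^{2k})$ does not depend on $k\geq1$.
\end{enumerate}
The first is clear. The second holds because each endpoint of such a follower set is a one-sided limit of some $T^j$, $1\leq j\leq n$, at some $c_i$. For the third, let $f$ be the increasing affine map which agrees with $T^{2|w|}$ on $Z=Z(w^2)$. Since $f^{-k}(Z)$ meets $Z$ for all $k$, the fixed point of $f$ lies in $\overline Z$. Hence $f^{-1}(Z)\subset Z$ and $\Fol(w^{2k})=f(Z)$.

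\subsection*{Loops}\strut\\
For open intervals $D,D'$ write $D\xrightarrow{w}D'$ if $T^{|w|}(D\cap Z(w))\supset D'$. These arrows compose by concatenation of words. Given an interval $J$, a \emph{loop} is a nonempty word $w$ with $J\xrightarrow{w}J$. A concatenation of loops is a loop, and every loop has $w^\infty\in\Sigma$.

\begin{lemma}\label{lem:close}
\emph{``Closing a word''}\\
There are an open interval $J$ and constants $\tau,K$ such that $T^\tau(J)$ is cofinite in $I$, loops of all large lengths exist, and each admissible word $w$ extends to a loop $uwv$ with
\[
|u|=\tau,\qquad |v|\leq K\bigl(1+\log^+(1/|\Fol(w)|)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $r$ with $\lambda^r\geq4$. Choose finitely many open intervals $U_i$ so that each interval of length $\delta_r$ contains one of them. Choose $t$ so that all $T^t(U_i)$, and hence all $T^{t+1}(U_i)$, are cofinite. Let $J$ contain no endpoint of any interval $T^{|v|}(U_i\cap Z(v))$ with $|v|\in\{t,t+1\}$. Then each $U_i$ has arrows to $J$ of both lengths $t$ and $t+1$. Choose $\tau$ by exactness.

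Let $w$ be admissible. One of the intervals $T^\tau(J\cap Z(u))$, $|u|=\tau$, covers at least the fraction $N^{-\tau}$ of $Z(w)$. So $J\xrightarrow{uw}D$ for an interval with $|D|\geq N^{-\tau}|\Fol(w)|$. By \ref{F1}, an interval shorter than $\delta_r$ has an arrow of length $r$ to an interval twice as long. We follow such arrows until the length reaches $\delta_r$, and then return to $J$ through some $U_i$. This gives the required loop. The last step offers two consecutive lengths, so concatenation gives loops of all large lengths.
\end{proof}

We metrize $\M$ by the norm $\|\nu\|=\sum_u2^{-|u|}|\nu[u]|$, where $u$ runs over nonempty words and $[u]$ is the set of sequences beginning with $u$. Put $E(w)=E_{|w|}(w^\infty)$. If $\xi$ begins with a concatenation $w^{(1)}\cdots w^{(q)}$ of total length $n$, then counting occurrences of words gives
\begin{equation}\label{eq:concat}
\Bigl\|E_n(\xi)-\sum_i\frac{|w^{(i)}|}{n}E(w^{(i)})\Bigr\|\leq\frac{2q}{n}.
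\end{equation}
For a set of words $W$, let $W(\nu,\rho)=\{w\in W\mid\|E(w)-\nu\|<\rho\}$. Let $\mathcal A_n$ be the set of admissible words of length $n$, and $\mathcal L_n$ the set of loops of length $n$. The classical counting bound, which is the upper half of the process-level LDP for the uniform Bernoulli measure \cite[Section 6.5]{DZ}, says that
\begin{equation}\label{eq:types}
\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log\#\mathcal A_n(\nu,\rho)\leq h(\nu).
\end{equation}
This includes the case $h(\nu)=-\infty$, since all limit points of $E(w)$ for long admissible $w$ are invariant measures on $\Sigma$.

Following the method of Ruelle and Lanford \cite{La}, we define
\[
s_\rho(\nu)=\limsup_{n\to\infty}\frac1n\log\#\mathcal L_n(\nu,\rho),\qquad s(\nu)=\lim_{\rho\to0}s_\rho(\nu).
\]

\begin{lemma}\label{lem:s}
\emph{``Loops do not oscillate''}\\
The function $s$ is unchanged if $\limsup$ is replaced by $\liminf$. It is concave and upper semicontinuous, and $s\leq h$.
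\end{lemma}
\begin{proof}
Suppose $s_\rho(\nu)>b$. Choose $n>4/\rho$ such that $\#\mathcal L_n(\nu,\rho)>e^{bn}$ and loops of all lengths at least $n$ exist. For large $n'$, concatenate any $\lfloor n'/n\rfloor-1$ members of $\mathcal L_n(\nu,\rho)$ and one fixed loop which brings the length to $n'$. By \eqref{eq:concat} the result belongs to $\mathcal L_{n'}(\nu,2\rho)$. So the lower limit at radius $2\rho$ is at least $b$, which proves the first claim.

Concavity now follows by joining a loop of length $\lfloor tn\rfloor$ near one measure to a loop of length $n-\lfloor tn\rfloor$ near another. Upper semicontinuity holds because $s(\nu')\leq s_\rho(\nu)$ when $\|\nu'-\nu\|<\rho$. Finally, \eqref{eq:types} gives $s\leq h$.
\end{proof}

\begin{lemma}\label{lem:large}
\emph{``Large follower sets count as loops''}\\
Let $W_n\subset\mathcal A_n$, and suppose that $|\Fol(w)|\geq e^{-\epsilon_nn}$ for all $w\in W_n$, where $\epsilon_n\to0$. Then
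\[
\limsup_{n\to\infty}\frac1n\log\#W_n(\nu,\rho)\leq s_{2\rho}(\nu).
\]
\end{lemma}
\begin{proof}
The assignment $w\mapsto uwv$ of Lemma~\ref{lem:close} is injective on $W_n$, because $|u|=\tau$. It adds $o(n)$ letters. So for large $n$ it sends $W_n(\nu,\rho)$ into the union of the sets $\mathcal L_{n'}(\nu,2\rho)$ with $n\leq n'\leq n+o(n)$. One of these sets receives at least the fraction $1/n$ of the words.
\end{proof}

\subsection*{Loops and entropy}\strut\\
The next proof uses Hofbauer's decomposition of an itinerary into kneading words \cite{H}. For the related approximation of measures of positive entropy by periodic measures, see \cite{Ta}.

\begin{proposition}\label{prop:entropy}
Let $\nu$ be an ergodic measure on $\Sigma$ with $s(\nu)\neq h(\nu)$. Then $\nu$ has entropy zero, has no atoms, and is a limit point of the empirical measures of a kneading sequence.
\end{proposition}
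\begin{proof}
For $\xi\in\Sigma$ put $D_n=\Fol(\xi_0\cdots\xi_{n-1})$, so that $D_{n+1}=T(D_n\cap Z_{\xi_n})$.

Suppose $h(\nu)>0$, and fix $r$ with $\frac1r\log2<h(\nu)$. By \ref{F1}, the sequences with $|D_n|<\delta_r$ for all $n\geq n_0$ have $O(2^{n/r})$ prefixes of length $n$. They form a null set by the Shannon--McMillan--Breiman theorem. Let $W_n$ consist of the words $w\in\mathcal A_n(\nu,\rho)$ with $|\Fol(w)|\geq\delta_r$ and $\nu[w]\leq e^{-n(h(\nu)-\rho)}$. Almost every $\xi$ has a prefix in $W_n$ for infinitely many $n$. The Borel--Cantelli lemma gives
\[
\sum_n e^{-n(h(\nu)-\rho)}\,\#W_n=\infty.
\]
Hence $s_{2\rho}(\nu)\geq h(\nu)-\rho$ by Lemma~\ref{lem:large}, and $s(\nu)=h(\nu)$, a contradiction.

So $h(\nu)=0$ and $s(\nu)<0$. By \ref{F3} and Lemma~\ref{lem:large}, $\nu$ is not periodic, and so it has no atoms. Take $\xi\in\Sigma$ with $E_n(\xi)\to\nu$. Lemma~\ref{lem:large} forces $|D_n|\to0$.

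Since $T$ expands, there are infinitely many times $n_1<n_2<\cdots$ at which $D_n$ contains a break point. The interval $D_{n_i}\cap Z_{\xi_{n_i}}$ has a break point as an endpoint, and all its points follow the word $\xi_{n_i}\cdots\xi_{n_{i+1}-1}$. This word is therefore a prefix of a kneading sequence. If $|D_{n_i}|<\delta_r$, the interval lies in a single cylinder $Z(w)$ with $|w|=r$, so $n_{i+1}-n_i\geq r$. Thus $n_{i+1}-n_i\to\infty$.

Let $\Lambda$ be the compact set of all limit points of empirical measures of kneading sequences. By \eqref{eq:concat}, $\nu$ lies in the closed convex hull of $\Lambda$. Being ergodic, it is an extreme point of that hull. Milman's converse to the Krein--Milman theorem gives $\nu\in\Lambda$.
\end{proof}

In particular, $\max s=s(m)=\log\lambda$.

\section{Rate Functions}\label{sec:positive}

We use the standard local criterion \cite[Theorem 4.1.11]{DZ}. On a compact metric space the LDP holds with rate function $\R$ if, for every $\nu$, the upper and lower limits of $\frac1n\log P_n(B(\nu,\rho))$ both tend to $-\R(\nu)$ as $\rho\to0$.

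\begin{proof}[Proof of Theorem~\ref{th:count}]
In each case the points being counted correspond to a set of words $W_n\subset\mathcal A_n$, and by \eqref{eq:concat} we may replace $E_n$ by $E(w)$. We show that the upper and lower limits of $\frac1n\log\#W_n(\nu,\rho)$ both tend to $s(\nu)$ as $\rho\to0$. Compactness of $\M$ then gives $\frac1n\log\#W_n\to\max s=\log\lambda$, and the LDP follows with the convex rate function $\log\lambda-s$.

(a) For all but countably many $x$, the set $T^{-n}(x)$ corresponds to $W_n=\{w\in\mathcal A_n\mid x\in\Fol(w)\}$, and $x\in T^\tau(J\cap Z(u))$ for some word $u$ of length $\tau$. Then $wu\in W_n$ for every $w\in\mathcal L_{n-\tau}$, so Lemma~\ref{lem:s} gives the lower bound.

Let $X_\epsilon$ be the set of points which belong to $\Fol(w)$ for infinitely many words with $|\Fol(w)|<e^{-\epsilon|w|}$. It has Hausdorff dimension zero by \ref{F2}, since $\sum_n n^2e^{-\epsilon nd}<\infty$ for every $d>0$. For $x\notin\bigcup_kX_{1/k}$, Lemma~\ref{lem:large} gives the upper bound.

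(b) Here $W_n=\{w\in\mathcal A_n\mid w^\infty\in\Sigma\}$ contains $\mathcal L_n$, which gives the lower bound. For the upper bound we may assume that some $W_n(\nu,\rho)$ is nonempty. Then $s_{2\rho}(\nu)\geq0$ by \ref{F3} and Lemma~\ref{lem:large}.

Fix $r$. Cyclic permutation does not change $E(w)$. So by Lemma~\ref{lem:large}, those $w\in W_n(\nu,\rho)$ which have a cyclic permutation with follower set of length at least $\delta_r$ have growth rate at most $s_{2\rho}(\nu)$. For each remaining word, all the intervals $\Fol(ww_0\cdots w_{j-1})$, $0\leq j\leq n$, are shorter than $\delta_r$. Such an interval is determined by $\Fol(w)$ and $w_0\cdots w_{j-1}$, and by \ref{F1} it leaves at most two choices for the next $r$ letters. By \ref{F2} there are at most $(2Nn)^22^{n/r+1}$ remaining words. Letting $r\to\infty$, we get the upper bound $s_{2\rho}(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
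(a) By Proposition~\ref{prop:entropy}, $s=h$ at all ergodic measures on $\Sigma$. Since $s$ is concave and upper semicontinuous, Jensen's inequality and the ergodic decomposition of entropy give $s\geq h$ at all invariant measures on $\Sigma$. Hence $s=h$ on $\M$.

By \eqref{eq:mass}, every word of length $n$ has $m(Z(w))\leq C|I|\lambda^{-n}$, and every loop of length $n$ has $m(Z(w))\geq C^{-1}|J|\lambda^{-n}$. So \eqref{eq:types} gives the local upper bound $h(\nu)-\log\lambda$, and Lemma~\ref{lem:s} gives the local lower bound $s(\nu)-\log\lambda$. These agree.

(b) The map $\pi(\xi)=\lim_n f_{\xi_0}^{-1}\circ\dots\circ f_{\xi_{n-1}}^{-1}(0)$ is H\"older continuous on $\Omega$ and does not depend on the break points. It sends each kneading sequence to its break point. By Bowen's theorem \cite[Theorem 2]{Bo}, the sequences whose empirical measures have a limit point of entropy zero form a set of topological entropy zero, that is, a set of Hausdorff dimension zero in $\Omega$. Let $X$ be its image under $\pi$.
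\end{proof}

\begin{remark}\label{rem:two}
Periodic measures have $s=0$, so their limits have $s\geq0$. The proof of (a) therefore also works when every nonatomic ergodic measure is a limit of periodic measures. This is the criterion of \cite{CY}. By \cite[Theorem 2]{HR}, it is satisfied by every transitive map with two laps and positive entropy.
\end{remark}

\section{Two Backward Orbits}\label{sec:orbits}

We turn to the counterexample. It is built on one of W.~Veech's two-point extensions of a rotation \cite{V}. We choose the parameters so that two particular backward orbits have the statistics we need.

Let $\theta$ have the continued fraction expansion $[0;100,100^2,100^3,\dots]$. Denote the denominators of its convergents by $1=q_0<r_0<q_1<r_1<\cdots$, so that
\begin{equation}\label{eq:growth}
r_k\geq100^{2k+1}q_k,\qquad q_{k+1}\geq100^{2k+2}r_k.
\end{equation}
Let $\beta_k$ be the fractional part of $q_k\theta$; in particular $\beta_0=\theta$. The theory of continued fractions gives
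\begin{equation}\label{eq:cf}
\frac1{2r_k}<\beta_k<\frac1{r_k},\qquad \operatorname{dist}(j\theta,\mathbb Z)\geq\beta_k\quad\text{for }0<j<r_k.
\end{equation}
It follows that $2\sum_{i>k}\beta_i<\beta_k$. Put
\[
a=1-3\theta+2\sum_{k\geq1}\beta_k,\qquad Q=[a,1-\theta).
\]
We regard $[0,2)$ as two copies of the circle, the \emph{lower sheet} $[0,1)$ and the \emph{upper sheet} $[1,2)$. Let $F$ rotate by $\theta$, changing sheets exactly when the starting point lies over $Q$. This is an exchange of five intervals:
\[
\begin{array}{c|ccccc}
\text{interval}&[0,a)&[a,1-\theta)&[1-\theta,1)&[1,1+a)&[1+a,2)\\ \hline
\text{image}&[\theta,a+\theta)&[1+a+\theta,2)&[0,\theta)&[1+\theta,1+a+\theta)&[a+\theta,1+\theta)
\end{array}
\]
It jumps down at $1-\theta$ and $1+a$, and up at $a$ and $1$. We study the backward orbits of the upward jumps,
\[
p_j=F^{-j}(a),\qquad p'_j=F^{-j}(1),\qquad j\geq0,
\]
and their visits to the intervals $U=(1,2-\theta)$ and $U_0=[1+\theta,2-2\theta)$ of the upper sheet.

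\begin{lemma}\label{lem:orbits}
\emph{``Long visits at sparse scales''}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it:all} For every $n$, $\#\{j<n\mid p_j\in U\}\leq0.55n$ and $\#\{j<n\mid p'_j\in U\}\leq n/40$.
\item\label{it:long} For $k\geq1$, we have $p_j\in U_0$ for at least $0.9q_k$ of the indices $j\in[q_k,2q_k)$.
\item\label{it:window} Among any $\ell$ consecutive indices in $[0,q_{k+1})$, at most $\ell/50+4q_k$ have $p_j\in U$. The same holds for $p'_j$.
\item\label{it:dense} The points $p_j$ are dense in $[0,2)$, and all the points $p_j,p'_j$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_0=a_1=1-3\theta$ and $a_{k+1}=a_k+2\beta_k$ for $k\geq1$, so that $a_k\to a$. On the circle define
\[
A_k=[a_k,a_k+\beta_k),\qquad Q_k=[a_k,a_k+2\beta_k),\qquad \Gamma_k=\bigcup_{i=1}^{q_k}(A_k+i\theta).
\]
The last union is disjoint by \eqref{eq:cf}. The points $p'_0=1$, $p'_1=2-\theta$, $p'_2=1-2\theta$ are not in $U$, and $p'_3=a_1$. So we study the backward orbits of the two points $x\in\{a,a_1\}$ of the lower sheet.

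\emph{Visits to $\Gamma_k$.} By \eqref{eq:cf}, distinct elements of $V_k=\{v\in\mathbb Z\mid x-v\theta\in A_k\}$ differ by at least $r_k$. We have $x-j\theta\in\Gamma_k$ exactly when $j$ belongs to a \emph{stretch} $[v-q_k,v)$ with $v\in V_k$. One element $v_k$ of $V_k$ is known:
\begin{itemize}
\item if $k=0$, then $v_0=0$;
\item if $k\geq1$ and $x=a_1$, then $v_k=-2(q_1+\dots+q_{k-1})\in[-q_k,0]$;
\item if $k\geq1$ and $x=a$, then $v_k=2q_k$, because $a-2\beta_k=a_k+2\sum_{i>k}\beta_i$.
\end{itemize}
In the third case we call $[q_k,2q_k)$ a \emph{main} stretch. All other stretches with $v\leq v_k$ consist of negative integers. We call the stretches with $v>v_k$ \emph{late}. The $l$th late stretch of level $k$ starts no earlier than $lr_k-2q_k\geq lr_k/2$. Hence
\begin{equation}\label{eq:late}
\#\{0\leq j<n\mid j\text{ is in a late stretch}\}\leq\sum_{k\geq0}\frac{2nq_k}{r_k}\leq\frac n{40}.
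\end{equation}
Also, no stretch of level $k$ meets $[0,q_k)$. In particular $x\notin\Gamma_k$ for all $k$.

\emph{The sheet.} We have $Q=Q_0\setminus\bigcup_{k\geq1}Q_k$, where the union is disjoint and contained in $Q_0$. So $\mathbf 1_Q\equiv\sum_{k\geq0}\mathbf 1_{Q_k}\pmod 2$. Moreover,
\[
\mathbf 1_{\Gamma_k}(y+\theta)-\mathbf 1_{\Gamma_k}(y)=\mathbf 1_{A_k}(y)-\mathbf 1_{A_k+\beta_k}(y)\equiv\mathbf 1_{Q_k}(y)\pmod2.
\]
Summing over $y=x-\theta,\dots,x-j\theta$ and then over $k$, we find that
\begin{equation}\label{eq:sheet}
F^{-j}(x)\text{ is in the upper sheet}\iff j\text{ is in an odd number of stretches.}
\end{equation}

(a) Only $x=a$ has main stretches. The last main stretch which meets $[0,n)$ covers at most $n/2$ of its elements, and by \eqref{eq:growth} the earlier ones cover at most $n/40$. Now apply \eqref{eq:late} and \eqref{eq:sheet}.

(b) The main stretches are disjoint. So $p_j$ is in the upper sheet for all but at most $2q_k/40$ of the indices $j\in[q_k,2q_k)$. The rest of the upper sheet, outside $U_0$, consists of three arcs of length $\theta$. By \eqref{eq:cf}, each accounts for at most $q_k/100+1$ indices. At least $0.92q_k-3\geq0.9q_k$ indices remain.

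(c) Only stretches of levels $i\leq k$ meet $[0,q_{k+1})$. They cover at most $\sum_{i\leq k}q_i(\ell/r_i+2)\leq\ell/50+4q_k$ of any $\ell$ consecutive indices.

(d) Fix an arc of the circle. The function $\sum_{i<k}\mathbf 1_{\Gamma_i}$ has at most $4q_{k-1}$ jumps, so for large $k$ it is constant on a subarc of length $3/q_k$. Any $q_k$ consecutive points of a rotation orbit meet this subarc, since they lie within $\beta_k<1/q_k$ of the respective points of a grid of spacing $1/q_k$. Choose indices $j\in[q_k,2q_k)$ and $j'\in[2q_k,3q_k)$ at which the backward orbit of $a$ lies over the subarc. The index $j$ is in a stretch of level $k$, the index $j'$ is not, and neither is in a stretch of higher level. By \eqref{eq:sheet}, $p_j$ and $p_{j'}$ lie on different sheets. This proves density.

Neither orbit repeats a point, because $\theta$ is irrational. If the two orbits met, they would eventually agree up to a shift of the index. This is incompatible with (b) and the second bound in (a).
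\end{proof}

\section{Inserting Flat Spots}\label{sec:flat}

We now replace the points $p_j,p'_j$ by intervals, with lengths obeying the growth rule for flat spots in \cite{MR}. Blowing up an orbit is Denjoy's construction; it is used with geometric lengths in \cite{Pi} to obtain piecewise contractions from interval exchanges. The additional point here is that the last interval of each orbit can be made to fill an upward jump of $F$ exactly. This removes two of the four discontinuities.

The intervals over which $F$ jumps at $a$ and at $1$ are
\[
H=[a+\theta,1+a+\theta),\qquad H'=[\theta,1+\theta).
\]

\begin{lemma}\label{lem:eta}
There are $\lambda>1$ and $u,u'>0$ such that $\eta=\sum_{j\geq0}\lambda^{-j}(u\delta_{p_j}+u'\delta_{p'_j})$ is a probability measure with $\eta(H)=\lambda u$ and $\eta(H')=\lambda u'$.
\end{lemma}
\begin{proof}
We need a positive fixed vector of the matrix
\[
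\sum_{j\geq0}\lambda^{-j-1}\begin{pmatrix}\mathbf 1_H(p_j)&\mathbf 1_H(p'_j)\\ \mathbf 1_{H'}(p_j)&\mathbf 1_{H'}(p'_j)\end{pmatrix}.
\]
Its entries are positive, because the $p_j$ are dense and $p'_0\in H\cap H'$. They are continuous in $\lambda>1$ and tend to $0$ as $\lambda\to\infty$. The upper left entry tends to $\infty$ as $\lambda\to1$. So the spectral radius equals $1$ for some $\lambda$, and the Perron--Frobenius theorem provides the vector. We scale it so that $\eta$ has mass $1$.
\end{proof}

The function $g(x)=\eta([0,x))$ is strictly increasing on $[0,2]$. For $S=[x,y)$ put $\widehat S=[g(x),g(y))$. The \emph{flat spots of depth $j$} are
\[
G_j=[g(p_j),g(p_j)+u\lambda^{-j}),\qquad G'_j=[g(p'_j),g(p'_j)+u'\lambda^{-j}).
\]
They are disjoint and have total length $1$. The inverse of $g$ extends to a continuous nondecreasing map $\psi:[0,1]\to[0,2]$, which collapses $G_j$ to $p_j$ and $G'_j$ to $p'_j$.

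The map $F$ is increasing on each of the three intervals $[0,1-\theta)$, $[1-\theta,1+a)$, $[1+a,2)$. For each of these intervals $S$, with left endpoint $l$, define
\[
T(z)=g(F(l))+\lambda\,(z-g(l)),\qquad z\in\widehat S,
\]
and extend $T$ to the point $1$ by continuity.

\begin{proposition}\label{prop:map}
\emph{``Descent through the flat spots''}\\
The map $T$ sends $[0,1]$ into itself and is exact. For $j\geq1$ we have $T(G_j)=G_{j-1}$ and $T(G'_j)=G'_{j-1}$.
\end{proposition}
\begin{proof}
The definition of $\eta$ gives $\eta(F(B))=\lambda\,\eta(B\setminus\{a,1\})$ for every interval $B$. Let $x\in S\setminus\{a,1\}$. The interval $[F(l),F(x))$ is the disjoint union of $F([l,x))$, of $H$ if $a\in[l,x)$, and of $H'$ if $1\in[l,x)$. By Lemma~\ref{lem:eta} its measure is $\lambda\,\eta([l,x))$. Therefore
\[
T(g(x))=g(F(x)).
\]
Taking $x=p_j$ or $x=p'_j$ with $j\geq1$ gives the last assertion. Letting $x$ increase to the right endpoint of $S$ shows that $T(\widehat S)\subset[0,1]$. Letting $x$ increase to $a$ or to $1$, and using Lemma~\ref{lem:eta} again, gives $T(G_0)=\widehat H$ and $T(G'_0)=\widehat{H'}$.

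The interval $H'$ contains $[a,1]$. So $T^2(G'_0)$ contains $\widehat H$, $\widehat{H'}$, and the intervals corresponding to $F([a,1-\theta))=[1+a+\theta,2)$ and $F([1-\theta,1))=[0,\theta)$. These four intervals cover $[0,1)$. Since $T(G_0)\supset G'_0$, every flat spot has an image which contains $[0,1)$.

Finally, take any open interval. Its images grow as long as they stay inside single flat spots. Since the flat spots have full measure, some image is an interval which meets two of them. By Lemma~\ref{lem:orbits}\ref{it:dense} it contains a third. Thus $T$ is exact.
\end{proof}

\section{No Rate Function}\label{sec:norate}

A typical orbit of $T$ lands in a flat spot, descends to depth $0$, and lands again. No complete descent spends more than $55\%$ of its time over $U$. A Birkhoff sum, however, may stop in the middle of a descent. At time $q_k$ such an unfinished descent can raise the average to $90\%$ at an exponential cost. At time $r_k$ the cost is superexponential.

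\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $T$ be the map of Proposition~\ref{prop:map}. Recall from Section~\ref{sec:loops} that $m$ is comparable to Lebesgue measure. Choose a $C^\infty$ function $0\leq\varphi\leq1$ which equals $1$ on the compact set $\psi^{-1}(\overline{U_0})$ and vanishes outside the open set $\psi^{-1}(U)$.

\emph{The times $n=q_k$.} The first $q_k$ points of an orbit starting in $G_{2q_k-1}$ lie in $G_{2q_k-1},\dots,G_{q_k}$. By Lemma~\ref{lem:orbits}\ref{it:long}, $S_{q_k}\varphi\geq0.9q_k$ on $G_{2q_k-1}$. This interval has length $u\lambda^{1-2q_k}$, which proves \eqref{eq:often}.

\emph{The times $n=r_k$.} Call $x$ \emph{$k$-shallow} if $x,\dots,T^{r_k-1}x$ all lie in flat spots of depth less than $q_{k+1}$. Since $m$ is invariant, the other points have measure $O(r_k\lambda^{-q_{k+1}})$. By \eqref{eq:growth},
\begin{equation}\label{eq:deep}
\frac1{r_k}\log m\{x\text{ is not $k$-shallow}\}\to-\infty.
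\end{equation}
The first $r_k$ points of a $k$-shallow orbit split into complete descents $G_{\ell-1},\dots,G_0$ or $G'_{\ell-1},\dots,G'_0$, followed by at most one unfinished descent. By Lemma~\ref{lem:orbits}\ref{it:all}, the sum of $\varphi$ along a complete descent is at most $0.55\ell$. Lemma~\ref{lem:orbits}\ref{it:window} bounds the sum along the unfinished one. For $k\geq1$ we obtain
\[
S_{r_k}\varphi(x)\leq0.55r_k+r_k/50+4q_k\leq0.6r_k.
\]
Together with \eqref{eq:deep}, this proves \eqref{eq:never}.

Suppose that $\frac1nS_n\varphi$ satisfied the LDP with rate function $\R$. By \eqref{eq:often}, $\R$ would be finite at some point of $[0.9,1]$. By \eqref{eq:never}, it would be infinite throughout $(0.6,1]$. So the LDP fails for $\frac1nS_n\varphi$, and therefore also for $\bar E_n$ and $E_n$.

\emph{Measures near $m$.} Choose $x_k\in G_{2q_k-1}$, and let $\mu$ be the limit of $\bar E_{q_k}(x_k)$ along a subsequence. The limit does not depend on the choice of the $x_k$, because the flat spots involved have lengths tending to zero. We have $\int\varphi\,d\mu\geq0.9$. The image of $\mu$ under $\psi$ modulo $1$ is a limit of empirical measures of the rotation, hence Lebesgue measure. So $\mu$ gives no mass to the closure of any flat spot. We prove \eqref{eq:local} for
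\[
\nu=(1-t)m+t\mu,\qquad 0<t<1.
\]

Let $O$ be a neighborhood of $\nu$. Along the subsequence choose $n_k$ with $q_k/(n_k+q_k)\to t$, and put $n=n_k+\tau+q_k$. Since $s(m)=\log\lambda$, Lemma~\ref{lem:s} gives $\#\mathcal L_{n_k}(m,\rho)\geq\lambda^{n_k}e^{-o(n)}$ for every $\rho>0$. For each of these loops $w$, the set $T^{n_k+\tau}(Z(w))$ is cofinite. So the points of $Z(w)$ which are in $G_{2q_k-1}$ at time $n_k+\tau$ have Lebesgue measure at least $\lambda^{-n_k-\tau}|G_{2q_k-1}|$. If $\rho$ is small and $k$ is large, all these points have $\bar E_n\in O$. Thus the upper limit in \eqref{eq:local} is at least $-2t\log\lambda$.

By \eqref{eq:deep}, it remains to show that $\nu$ is not a subsequential limit of measures $\bar E_{r_k}(y_k)$ with $y_k$ $k$-shallow. Suppose that it is. Let $Y_L$ be the complement of the flat spots of depth less than $L$. A complete descent of length $\ell\leq12L$ misses $Y_{12L}$. A longer one has $\ell-L$ points in $Y_L$, and the sum of $\varphi$ along it is at most $0.55\ell\leq0.6(\ell-L)$. Applying Lemma~\ref{lem:orbits}\ref{it:window} to the part of the unfinished descent which lies in $Y_{12L}$, we get
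\[
S_{r_k}(\varphi\mathbf 1_{Y_{12L}})(y_k)\leq0.6\,S_{r_k}(\mathbf 1_{Y_L})(y_k)+4q_k.
\]
The boundaries of $Y_L$ and $Y_{12L}$ are $\nu$-null, so in the limit $\int_{Y_{12L}}\varphi\,d\nu\leq0.6\,\nu(Y_L)$. Now let $L\to\infty$. Since $\mu(Y_L)=1$ and $m(Y_L)\to0$, we obtain $t\int\varphi\,d\mu\leq0.6t$. This contradicts $\int\varphi\,d\mu\geq0.9$.
\end{proof}

\section{Open Questions}\label{sec:open}

Our construction uses a rotation number with rapidly growing partial quotients, and it gives no arithmetic control of the resulting map.

\begin{question}
Does the LDP hold for every exact map of constant slope whose slope, intercepts and break points are algebraic numbers?
\end{question}

The map of Theorem~\ref{th:main} has two discontinuities. Its number of laps is minimal, but we do not know whether its number of discontinuities is.

\begin{question}
Does the LDP hold for every $T\in\Ex$ with one discontinuity and any number of turning points?
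\end{question}

\end{document}
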